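\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{cmain}[main]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Locally elliptic actions and extremal words]{Locally elliptic actions, combinatorial dimension, and extremal words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haettel and Osajda proved that a finitely generated group acting on a graph of finite combinatorial dimension has bounded orbits as soon as each of its elements does. We give a short and elementary proof. It works for all metric spaces of finite combinatorial dimension, and when the orbits are unbounded it produces a hyperbolic element of explicitly bounded length.

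The only geometric input is the inequality of Dress characterizing combinatorial dimension. We read it as a rule for exchanging suffixes of words in the generators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Locally elliptic actions}
All actions in this article are by isometries. Graphs are connected, and a graph is identified with its vertex set equipped with the path metric. An action is \emph{elliptic} if its orbits are bounded, and \emph{locally elliptic} if its restriction to every cyclic subgroup is elliptic. Our purpose is to give a short proof of the following theorem of Haettel and Osajda \cite[Theorem~A]{HO}. Combinatorial dimension is recalled in Section~\ref{s:dim}.

\begin{main}\label{t:HO}
On a graph of finite combinatorial dimension, every locally elliptic action of a finitely generated group is elliptic. This applies in particular to all actions of finitely generated torsion groups.
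\end{main}

The argument never uses that the space is a graph, and it is quantitative. Call an isometry $g$ \emph{hyperbolic} if the orbit maps $n\mapsto g^nx$ are quasi-isometric embeddings of $\Z$. Such an isometry has unbounded orbits and infinite order, so the next result contains Theorem~\ref{t:HO}.

\begin{main}\label{t:main}
Let $X$ be a metric space of combinatorial dimension at most $N$, where $N\geq 1$. Let $G$ be a group acting on $X$ and generated by a finite set $S=S^{-1}$. Then either the action is elliptic, or some product of at most $N|S|$ elements of $S$ is hyperbolic.
\end{main}

We recover the version for Helly graphs \cite[Theorem~G]{HO}, together with a non-discrete counterpart.

\begin{cmain}\label{c:helly}
Let a finitely generated group $G$ act on $X$ without hyperbolic elements.
\begin{enumerate}
\item If $X$ is a Helly graph of finite combinatorial dimension, then $G$ stabilizes a clique.
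\item If $X$ is an injective metric space of finite topological dimension, then $G$ fixes a point.
\end{enumerate}
\end{cmain}

\subsection{Orbit growth and extremal words}\label{s:setup}
From now on $X$, $N$, $G$ and $S\neq\emptyset$ are as in Theorem~\ref{t:main}, and $x\in X$ is a fixed base point. A \emph{word} is a finite sequence of letters from $S$, not necessarily reduced. A word $w$ has a length $|w|$ and a formal inverse $w^{-1}$, and it acts on $X$ through $G$. The sequence $a_n=\max_{|w|=n}d(x,wx)$ is subadditive, so we may put
\begin{equation}\label{e:ell}
\ell=\lim_{n\to\infty}\frac{a_n}{n}=\inf_{n\geq1}\frac{a_n}{n},
\qquad
C=\max_{|w|\leq N|S|}d(x,wx).
\end{equation}
Theorem~\ref{t:main} results from the following two statements. The first settles the case $\ell=0$, and the second the case $\ell>0$.

\begin{main}[Orbit growth]\label{t:growth}
Every word $w$ satisfies $d(x,wx)\leq \ell|w|+C$.
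\end{main}

\begin{main}[A short word realizes the growth]\label{t:periodic}
If $\ell>0$, then there is a word $v$ with $1\leq|v|\leq N|S|$ such that
\[
d(x,v^rx)\geq r\ell|v|-2C\qquad\text{for all } r\geq 0.
\]
\end{main}

Both come from one observation. Cut a word $w$ in $N+1$ ways, as $w=u_iv_i$. The distance from $u_i^{-1}x$ to $v_kx$ is the displacement of the recombined word $u_iv_k$. For a nearly optimal $w$ and suitable cuts, Dress's inequality therefore lets us permute the suffixes $v_i$ without losing total displacement. Applied to a longest optimal word, this shows that the word is short, which gives Theorem~\ref{t:growth}. Applied along the lexicographically first optimal infinite word, it shows that the word is eventually periodic, which gives Theorem~\ref{t:periodic}.

\medskip

\textbf{Organization of the article:}
Section~\ref{s:art} describes earlier work and the origin of the ideas we use. Section~\ref{s:dim} recalls Dress's inequality, with a proof. The exchange of suffixes is carried out in Section~\ref{s:exchange}. Theorem~\ref{t:growth} is proved in Section~\ref{s:growth}, and the remaining results in Section~\ref{s:elliptic}.

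\tableofcontents

\section{Earlier results and sources of the method}\label{s:art}

\subsection{State of the art}
The closest work is \cite{HO}, which contains the only previous proof of Theorem~\ref{t:HO} known to us, as well as its applications to buildings, small cancellation complexes and Artin groups. That proof passes to the Helly hull and relies on Haettel's results \cite{Hae} on Helly subdivisions, round cliques and distances between fixed point sets. It obtains linear orbit growth for a pair of elliptic subgroups from a conical bicombing. It then builds an axis by means of a local-to-global theorem for clique-paths. We keep the general plan, linear growth first and a hyperbolic element second, but need none of these tools. Dress's inequality is recalled in \cite{HO}, but is not used in the proof there.

Locally elliptic actions of finitely generated groups were earlier shown to be elliptic on trees \cite{Serre}, on $\R$-trees \cite{MS}, on finite dimensional CAT(0) cube complexes \cite{Sag,LV}, and on many $2$-dimensional CAT(0) complexes \cite{NOP}. Random walks have recently given fixed point theorems in finite dimensional CAT(0) spaces, for groups of bounded exponent \cite{HIJKW} and for actions with a uniform elliptic gap \cite{Sch}. The latter result covers Euclidean buildings of all types.

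\subsection{Sources of the method}
The number $\ell$ is a geometric version of the joint spectral radius of Rota and Strang \cite{RS}. It was studied by Oreg\'on-Reyes \cite{OR} and by Breuillard and Fujiwara \cite{BF}. In the terminology of \cite{BF}, Theorems~\ref{t:growth} and~\ref{t:periodic} give the Berger--Wang identity for symmetric sets of isometries of $X$, with the supremum attained by a word of length at most $N|S|$. Normalizing by the growth rate and following optimal trajectories is standard for matrix products, see \cite{RS,Bar}.

The use of a lexicographically extremal word to force periodicity is borrowed from Ufnarovskii's independence theorem \cite{Ufn} for products of linear operators. Here Dress's inequality takes the place of linear dependence.

\section{Combinatorial dimension}\label{s:dim}

The \emph{injective hull} of a metric space $Y$ is the set
\[
EY=\Bigl\{f\colon Y\to\R \;\Bigm|\; f(y)=\sup_{z\in Y}\bigl(d(y,z)-f(z)\bigr)\text{ for all }y\in Y\Bigr\}
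\]
with the supremum metric. Following \cite{HO}, the \emph{combinatorial dimension} of $Y$ is the topological dimension of $EY$. If $Z\subset Y$, then $EZ$ embeds isometrically in $EY$, see \cite[Section~3]{Lang}. Our hypothesis on $X$ thus implies that $\dim EZ\leq N$ for every finite $Z\subset X$. This is Dress's original condition, and it is all that we use.

The following is one direction of Dress's characterization of this condition \cite{Dress}, in the form given by Descombes and Lang \cite[Theorem~4.1]{DL}. We allow repeated points, and include a proof for completeness.

\begin{theorem}[Dress's inequality]\label{t:dress}
Let $(z_a)_{a\in I}$ be a family of $2N+2$ points of $X$, and let $a\mapsto\bar a$ be an involution of $I$ without fixed points. Then there is a permutation $j$ of $I$, without fixed points and different from this involution, such that
\[
\sum_{a\in I}d(z_a,z_{j(a)})\geq\sum_{a\in I}d(z_a,z_{\bar a}).
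\]
\end{theorem}

\begin{proof}
Replacing two pairs $\{a,\bar a\},\{b,\bar b\}$ by $\{a,\bar b\},\{b,\bar a\}$ does not decrease the sum if $z_a=z_b$ or $z_a=z_{\bar a}$. We may therefore assume that the points are distinct, and identify $I$ with a subset of $X$. Suppose that no $j$ exists.

For $b\neq a,\bar a$, draw an edge $a\to b$ of weight $d(a,\bar b)-d(b,\bar b)$. Every simple directed cycle $\gamma$ has negative weight, since otherwise $j(a)=\overline{\gamma(a)}$ would do, with $\gamma$ viewed as a permutation of $I$. This remains true after adding a small $\varepsilon>0$ to all weights. Let $h(a)$ be the largest modified weight of a directed walk starting at $a$. Then $h(a)-h(\bar b)>d(a,b)-d(b,\bar b)$ for $b\neq a,\bar a$. Adding the same inequality with $a$ and $b$ exchanged shows that $f(a)=\frac12\bigl(d(a,\bar a)+h(a)-h(\bar a)\bigr)$ satisfies
\[
f(a)+f(\bar a)=d(a,\bar a),\qquad f(a)+f(b)>d(a,b)\quad\text{for }b\neq a,\bar a.
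\]
The solutions of these conditions thus form a non-empty open subset of an affine space of dimension $N+1$. Every solution is positive, because $2f(a)>d(a,b)+d(a,\bar b)-d(b,\bar b)\geq0$ for $b\neq a,\bar a$. Hence every solution lies in $EI$, contradicting $\dim EI\leq N$.
\end{proof}

\section{Exchanging suffixes}\label{s:exchange}

For $\lambda>0$ and a word $w$, put
\[
\psi_\lambda(w)=d(x,wx)-\lambda|w|.
\]

\begin{lemma}[Exchange]\label{l:exchange}
Let $\lambda>0$ and $m\geq0$, and write $\psi=\psi_\lambda$. Let $w$ be a word such that
\begin{equation}\label{e:almost}
\psi(w')<\psi(w)+\frac{\lambda}{N+1}\qquad\text{for all words $w'$ with }|w'|\geq m.
\end{equation}
Suppose that $w=u_0v_0=\dots=u_Nv_N$ as words, where $|u_i|>m$, $|v_i|\geq m$, and all the $u_i$ end with the same letter $s$. Then there is a permutation $\pi\neq\id$ of $\{0,\dots,N\}$ such that
\[
\sum_{i=0}^N\psi(u_iv_{\pi(i)})\geq(N+1)\,\psi(w).
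\]
\end{lemma}

\begin{proof}
Let $I$ consist of the symbols $p_0,\dots,p_N,q_0,\dots,q_N$, with the involution exchanging $p_i$ and $q_i$. Attach to them the words $t_{p_i}=u_i^{-1}$ and $t_{q_i}=v_i$, and put
\[
\Psi(a,b)=\psi(t_a^{-1}t_b)=d(t_ax,t_bx)-\lambda|t_a|-\lambda|t_b|.
\]
This function is symmetric, and $\Psi(p_i,q_k)=\psi(u_iv_k)$. Apply Theorem~\ref{t:dress} to the points $t_ax$ and subtract $2\lambda\sum_a|t_a|$ from both sides. We get
\begin{equation}\label{e:sum}
\sum_{a\in I}\Psi(a,j(a))\geq(2N+2)\,\psi(w).
\end{equation}

By \eqref{e:almost}, each of the $2N+2$ terms is less than $\psi(w)+\frac{\lambda}{N+1}$. A term $\Psi(p_i,p_k)=\psi(u_iu_k^{-1})$ would even be less than $\psi(w)+\frac{\lambda}{N+1}-2\lambda$. Indeed, deleting $ss^{-1}$ from $u_iu_k^{-1}$ increases $\psi$ by $2\lambda$ and leaves a word of length at least $m$. A single such term would contradict \eqref{e:sum}. So $j$ maps the $p_i$ onto the $q_i$, and hence the $q_i$ onto the $p_i$.

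Define permutations $\pi_1,\pi_2$ by $j(p_i)=q_{\pi_1(i)}$ and $j(q_{\pi_2(i)})=p_i$. They are not both trivial, since $j$ is not the given involution. With $T(\pi)=\sum_i\psi(u_iv_{\pi(i)})$, inequality \eqref{e:sum} reads $T(\pi_1)+T(\pi_2)\geq2T(\id)$. Hence $T(\pi)\geq T(\id)$ for some $\pi\neq\id$.
\end{proof}

\section{Orbit growth}\label{s:growth}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
Fix $\lambda>\ell$. Then $\psi_\lambda(w)\to-\infty$ as $|w|\to\infty$, so $\psi_\lambda$ attains its maximum, and does so at finitely many words. Let $w$ be a longest one.

Suppose that $|w|>N|S|$. Then some letter occurs $N+1$ times in $w$. Cutting just after these occurrences, write $w=u_iv_i$ with $0<|u_0|<\dots<|u_N|$. Lemma~\ref{l:exchange}, with $m=0$, gives $\pi\neq\id$ such that all the words $u_iv_{\pi(i)}$ also maximize $\psi_\lambda$. But $\pi(i)<i$ for some $i$, and then $u_iv_{\pi(i)}$ is longer than $w$, a contradiction.

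Thus $|w|\leq N|S|$, and $\max\psi_\lambda\leq d(x,wx)\leq C$. Since $C$ does not depend on $\lambda$, the theorem follows by letting $\lambda$ decrease to $\ell$.
\end{proof}

\section{Locally elliptic actions}\label{s:elliptic}

\begin{proof}[Proof of Theorem~\ref{t:periodic}]
Let $\psi=\psi_\ell$. We have $\psi\leq C$ by Theorem~\ref{t:growth}, and $a_n\geq\ell n$ by \eqref{e:ell}. Therefore
\[
M=\limsup_{|w|\to\infty}\psi(w)\in[0,C].
\]
Call a word $u$ \emph{extremal} if $\limsup_{|t|\to\infty}\psi(ut)=M$. The empty word is extremal. As $S$ is finite, every extremal word can be extended by one letter to an extremal word. Order $S$, and build an infinite word $W$ by always appending the smallest such letter. Then $W$ is lexicographically smallest among the infinite words all of whose prefixes are extremal. We will show that $W$ is eventually periodic.

\medskip

Choose words $w_n$, beginning with the first $n$ letters of $W$, such that $\psi(w_n)\to M$. Choose $m$ such that $\psi(w')<M+\frac{\ell}{2N+2}$ whenever $|w'|\geq m$. Some letter occurs $N+1$ times among the positions $m+1,\dots,m+N|S|+1$ of $W$. Cutting just after these occurrences, write
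\[
W=u_iW_i,\qquad m<|u_0|<\dots<|u_N|\leq m+N|S|+1.
\]
For large $n$ we have $\psi(w_n)>M-\frac{\ell}{2N+2}$, and $w_n=u_iv_{i,n}$ with $|v_{i,n}|\geq m$. So Lemma~\ref{l:exchange} applies to $w_n$. Along a subsequence it gives one and the same permutation $\pi\neq\id$, with
\[
\sum_{i=0}^N\psi(u_iv_{\pi(i),n})\geq(N+1)\,\psi(w_n)\longrightarrow(N+1)M.
\]
Each term on the left has upper limit at most $M$, so each term tends to $M$.

Any prefix of $u_iW_{\pi(i)}$ is a prefix of $u_iv_{\pi(i),n}$ for large $n$, and is therefore extremal. By the minimality of $W=u_iW_i$, we get $W_{\pi(i)}\geq W_i$ in the lexicographic order, for every $i$. Going around a non-trivial cycle of $\pi$, we find $i<k$ with $W_i=W_k$. Write $u_k=u_iv$, so that $1\leq|v|\leq N|S|$. Then $W_i=vW_k=vW_i$, that is, $W=u_ivvv\cdots$.

\medskip

In particular, $u_iv^r$ is extremal for every $r\geq0$. By the triangle inequality,
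\[
\psi(u_iv^rt)\leq\psi(u_i)+\psi(v^r)+\psi(t)\leq\psi(v^r)+2C
\]
for all words $t$. Hence $0\leq M\leq\psi(v^r)+2C$, which is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:HO} and~\ref{t:main}]
If $\ell=0$, then the orbit $Gx$ is bounded by Theorem~\ref{t:growth}. If $\ell>0$, then the word $v$ of Theorem~\ref{t:periodic} is hyperbolic. This proves Theorem~\ref{t:main}. The second case cannot occur for a locally elliptic action, whence Theorem~\ref{t:HO}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:helly}]
An injective space is isometric to its injective hull, so in both cases Theorem~\ref{t:main} shows that $G$ has bounded orbits. A group acting with bounded orbits on an injective space fixes a point \cite[Proposition~1.2]{Lang}, which gives (2).

The analogue for Helly graphs is also known \cite[Proposition~5.1]{Hae}, and we recall a standard argument. A graph is \emph{Helly} if every family of pairwise intersecting balls has a common vertex. Let $A$ be a non-empty $G$-invariant set of vertices of smallest diameter $D$, and suppose that $D\geq2$. Put $r=\lceil D/2\rceil<D$ and $A'=\bigcap_{a\in A}B(a,r)$. The balls of radius $r$ centered in $A\cup A'$ intersect pairwise. Their intersection is thus a non-empty $G$-invariant subset of $A'$, and it has diameter at most $r$. This contradicts the choice of $A$. So $D\leq1$, and $A$ is a clique.
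\end{proof}

\end{document}
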